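\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\begin{document}

\begin{center}
\Large\textbf{Entrainment of chaos at most frequencies:\\ maximal sensitivity and generalized synchronization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}

\noindent A limit cycle forced by a chaotic flow with coupling strength $\mu$ is known to inherit sensitivity, with a constant proportional to $|\mu|$. We prove that, under mild conditions on a drive of positive entropy, the true constant is the diameter of the cycle, up to $O(\mu)$. This holds for all natural frequencies outside a set whose measure tends to zero with $\mu$. If the zero-entropy part of the drive has pure point spectrum, the response is also asymptotically a finite-valued function of the past input. Its conditional Lyapunov exponent is $-\mu^2(\Lambda+o(1))$, where $\Lambda>0$ is given by the power spectrum of the input. The number of values is estimated, and it equals one for the Hopf normal form. No hyperbolicity of the drive and no decay rate of correlations are assumed. The main tool is a maximal inequality for invariant measures, obtained by counting the crossings of solutions with different frequencies.

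\medskip
\noindent\textit{\textbf{Keywords:}} Limit cycle, Sensitivity, Generalized synchronization, Lyapunov exponent, Pinsker factor, Lorenz attractor

\section{Introduction}

The study of entrainment began with the clocks of Huygens. Today the word describes a self-sustained oscillator that adjusts its rhythm to a weak external signal. For a periodic signal the outcome is well understood: the oscillator locks inside the Arnold tongues, and it moves quasi-periodically at most other frequencies \cite{PRK}. This paper is concerned with chaotic signals.

Akhmet and Fen \cite{AF12,AF14} studied the system $y'=f(y)+\mu g(x(t))$, where $f$ has a stable limit cycle and $x(t)$ is chaotic. They proved that solutions starting near the cycle are bounded, and that sensitivity passes from $x$ to $y$ if $g$ expands distances. The separation they obtain is proportional to $|\mu|$, so it vanishes in the very limit in which the motion is cyclic. Attractiveness of the chaotic solutions was left open in \cite{AF12}. In \cite{AF14} it was argued that the phenomenon differs from generalized synchronization \cite{RSTA}, in which the response becomes a function of the drive.

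A second line of work concerns oscillators driven by noise. Teramae and Tanaka \cite{TT} found that weak white noise produces a negative Lyapunov exponent of order $\mu^2$. Goldobin, Teramae, Nakao and Ermentrout \cite{GTNE} derived the corresponding formula for general signals, chaotic ones included, by a formal multiscale expansion. Malicet \cite{Mal} proved such an expansion for independent random circle maps, extending the Pastur--Figotin formula for Schr\"odinger cocycles \cite{PF}. Qualitative synchronization theorems are known for independent maps \cite{LeJan,KN} and for uniformly expanding or hyperbolic drives \cite{Hom,AV}. Those proofs use independence or a product structure, which a general chaotic flow does not provide.

We treat smooth drives by means of their entropy, and we regard the natural frequency $\omega$ of the cycle as a parameter. For all $\omega$ outside a set whose measure tends to zero with $\mu$, the following is proved.
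\begin{itemize}
\item Arbitrarily close inputs drive two responses apart by the diameter of the cycle, up to $O(\mu)$. No larger constant is possible (Theorem \ref{sens}).
\item The formula of \cite{TT,GTNE} for the exponent is valid for every Kolmogorov flow, and more generally whenever the Pinsker factor has pure point spectrum (Theorem \ref{expo}).
\item For these drives and almost every input, all solutions near the cycle, except those on finitely many hypersurfaces, converge exponentially to finitely many motions determined by the past input. The number of these motions is estimated explicitly (Theorem \ref{sync}).
\end{itemize}
Compared with \cite{AF12}, we ask for positive entropy in place of sensitivity, we take $f$ smooth, and we exclude a small set of frequencies. In return, $g$ need not expand distances or even be injective.

The main new ingredient is Theorem \ref{max}. It bounds the bias of every invariant phase distribution by $O(\mu)$ times an $L^2$ norm, for most $\omega$ and for any ergodic drive. This reduces the second-order perturbation theory to a dense class of observables, for which it is explicit. Averaging over a monotone parameter is an idea from Kotani theory \cite{Kot,AK}, and the gain of passing to typical frequencies is familiar from \cite{PW}. The notions of $u$-state and $s$-state are taken from the theory of the invariance principle \cite{AV}.

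As an illustration, let $x_1(t)$ be the first coordinate of a solution on the classical Lorenz attractor, and consider
\begin{equation}\label{ex}
y'=\omega\big[(1+i)y-|y|^2y\big]+\mu x_1(t),\qquad y\in\mathbb C .
\end{equation}
The coupling is scalar, so the theorem of \cite{AF12} does not apply. Our results give the following picture for most $\omega$. For almost every input, all solutions near the unit circle, except those starting on one curve, converge to a single motion. The rate is $\mu^2(\pi S(\omega)/2+o(1))$, where $S$ is the spectral density of $x_1$. Yet almost any other input, however close at first, eventually takes the response to the opposite side of the circle.

\section{Preliminaries}

We write $\T=\R/2\pi\mathbb Z$, and $|E|$ for the Lebesgue measure of $E\subset\R$. Constants denoted by $C$, or implied by $O(\cdot)$, do not depend on $\mu$ or $\omega$.

The generator of chaos is a system $x'=F(t,x)$ of class $C^2$, autonomous or periodic in $t$. In the periodic case we adjoin $t$ modulo the period to the state. This gives a flow $\varphi_t$. We fix an ergodic invariant probability $P$ with compact support $X$, and write $\E$ for the integral with respect to $P$. After a cut-off away from $X$, the flow is a $C^2$ flow on a compact manifold. Let $\Pi$ be the Pinsker $\sigma$-algebra of $\varphi_1$, that is, its largest factor of zero entropy. The flow is a Kolmogorov flow if $\Pi$ is trivial.

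The response system is
\begin{equation}\label{resp}
y'=\omega f(y)+\mu g(\varphi_tx),\qquad y\in\R^n,\quad x\in X,\quad \omega\in I,
\end{equation}
where $I\subset(0,\infty)$ is a compact interval and $\mu\neq0$ is small. The first condition is assumed throughout.
\begin{enumerate}
\item[\bf(A1)] The function $g$ is Lipschitz and $f$ is $C^\infty$. The system $u'=f(u)$ has a solution $p$ of least period $2\pi$, and $n-1$ of its multipliers lie inside the unit circle.
\end{enumerate}
Let $\gamma$ be the orbit of $p$. The asymptotic phase $\Theta$ is a smooth $\T$-valued function near $\gamma$, with $\Theta(p(\theta))=\theta$ and $\nabla\Theta\cdot f=1$. Put $Z(\theta)=\nabla\Theta(p(\theta))$ and
\[
H(x,\theta)=Z(\theta)\cdot g(x)=\sum_{k\in\mathbb Z}H_k(x)e^{ik\theta}.
\]
The remaining conditions will be invoked where they are needed.
\begin{enumerate}
\item[\bf(A2)] For some $k\neq0$, the function $H_k$ is not $\Pi$-measurable.
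\item[\bf(A3)] The space $L^2(\Pi)$ is spanned by eigenfunctions of the flow.
\item[\bf(A4)] Either $X$ contains a periodic orbit or an equilibrium, or $P$ is weakly mixing.
\end{enumerate}
Condition (A2) says that the phase of the oscillator feels the chaos. For planar cycles it follows from positive entropy and the expansion condition of \cite{AF12}, as the next lemma shows.

\begin{lemma}\label{planar}
If $n=2$, then (A2) holds whenever $g$ is not $\Pi$-measurable. This is so if $P$ has positive entropy and $g$ is an injective function of the original state variable. It is also so if the flow is Kolmogorov and $g$ is not constant on $X$.
\end{lemma}

\pf Since $Z\cdot p'=1$, the curve $Z$ winds once around the origin, as $p'$ does. Hence $v\cdot Z$ changes sign for every $v\ne0$. The real and imaginary parts of the nonconstant Fourier coefficients of $Z$ therefore span $\R^2$. If (A2) fails, it follows that $g$ is $\Pi$-measurable. Time modulo the period is always $\Pi$-measurable, so for injective $g$ the entropy would vanish. $\square$

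\medskip
For $\xi,\eta\in L^2(P)$ define the spectral measure by $\E[(\xi\circ\varphi_t)\bar\eta]=\int e^{-i\alpha t}d\sigma_{\xi,\eta}(\alpha)$. Let $\sigma'_{\xi,\eta}$ be the density of its absolutely continuous part, and put $S_k=\sigma'_{H_k,H_k}$. The functions
\[
\Lambda(\omega)=\pi\sum_{k\neq0}k^2S_k(k\omega),\qquad \Gamma(\omega)=\pi\sum_{k\neq0}|k|S_k(k\omega)
\]
are integrable, because $\|H_k\|$ decays rapidly. For $k\neq0$ we also set
\[
L_k^{\pm}(\xi;\omega)=k\lim_{\varepsilon\downarrow0}\int\frac{d\sigma_{\xi,H_k}(\alpha)}{\alpha-k\omega\mp i\varepsilon}.
\]
By the theory of the Cauchy transform \cite{CMR}, the limits exist almost everywhere, and
\begin{equation}\label{cauchy}
L_k^+-L_k^-=2\pi ik\,\sigma'_{\xi,H_k}(k\omega),\qquad \big|\{\omega:|L_k^\pm(\xi;\omega)|>K\}\big|\le C_k\|\xi\|/K .
\end{equation}

Fix $\beta>0$ smaller than the moduli of the nonzero Lyapunov exponents of $P$, and smaller than the constant $c$ of Theorem \ref{manifold} below. We call $(x,\tilde x)$ a \emph{past pair} with constant $L$ if $\mathrm{dist}(\varphi_tx,\varphi_t\tilde x)\le Le^{-\beta|t|}$ for $t\le0$. It is a \emph{future pair} if the same holds for $t\ge0$.

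Let $\mathcal D^u$ be the space of those $\xi\perp L^2(\Pi)$ for which
\begin{equation}\label{Q}
\E[\xi u]=\int\big(u(\tilde x)-u(x)\big)\,dQ(x,\tilde x)\qquad\text{for all }u\in L^2(P).
\end{equation}
Here $Q$ is a finite complex measure carried by past pairs with a common constant, and both marginals of $|Q|$ are at most a multiple of $P$. Define $\mathcal D^s$ in the same way with future pairs.

\begin{lemma}\label{dense}
Both $\mathcal D^u$ and $\mathcal D^s$ are dense in the orthogonal complement of $L^2(\Pi)$.
\end{lemma}

\pf By Ledrappier and Young \cite[Lemma 3.1.1 and Theorem B]{LY}, there is a measurable partition $\mathcal P$ with two properties. Almost every element lies in an unstable manifold of $\varphi_1$, and the $\sigma$-algebras of $\varphi_j\mathcal P$ decrease to $\Pi$ as $j\to\infty$.

Let $Q_j$ be the law of two points drawn independently from the same element of $\varphi_j\mathcal P$. Almost every such pair is a past pair. Restrict $Q_j$ to pairs with a given constant, and multiply it by any bounded function. Then (\ref{Q}) defines a function $\xi$ orthogonal to all $\varphi_j\mathcal P$-measurable functions, so $\xi\in\mathcal D^u$. If $u$ is orthogonal to all these $\xi$, then $u(x)=u(\tilde x)$ for $Q_j$-almost every pair and every $j$. Hence $u\in L^2(\Pi)$. For $\mathcal D^s$, reverse time. $\square$

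\begin{lemma}\label{nondeg}
Under (A2) there are $k\neq0$ and $\xi\perp L^2(\Pi)$ with $\sigma'_{\xi,H_k}\neq0$ almost everywhere. Consequently $0<\Gamma\le\Lambda<\infty$ almost everywhere.
\end{lemma}

\pf By Lemma \ref{dense} we can choose $\xi\in\mathcal D^u$ with $\E[\xi\bar H_k]\neq0$. Then $\sigma=\sigma_{\xi,H_k}$ is nonzero. For $\mathrm{Im}\,z>0$,
\begin{equation}\label{laplace}
\int\frac{d\sigma(\alpha)}{\alpha-z}=i\int_0^\infty e^{izt}\,\E[(\xi\circ\varphi_t)\bar H_k]\,dt .
\end{equation}
Formula (\ref{Q}) with $u=\bar H_k\circ\varphi_{-t}$ shows that the expectation is $O(e^{-\beta t})$. So the right side extends holomorphically to $\mathrm{Im}\,z>-\beta$.

Suppose that $\sigma'$ vanishes on a set of positive measure. The difference of the two sides of (\ref{laplace}), taken in the strip $-\beta<\mathrm{Im}\,z<0$, then has nontangential limit zero on a set of positive measure. By the Luzin--Privalov theorem it vanishes identically. The Cauchy transform of $\sigma$ is thus entire, which forces $\sigma=0$, a contradiction. Finally, $|\sigma'|^2\le\sigma'_{\xi,\xi}S_k$ gives $S_k>0$ almost everywhere. $\square$

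\section{Entrainment and boundedness of solutions}

This section reduces (\ref{resp}) exactly to an equation for the phase. The material is classical. Fix an integer $l\geq4$, large enough for the linearization theorem quoted in Lemma \ref{kam}.

\begin{theorem}\label{manifold}
There are $c>0$ and a neighborhood $U$ of $\gamma$ such that, for small $\mu$ and all $\omega\in I$, there are closed curves $Y(x,\cdot):\T\to\R^n$ with the following properties.
\begin{enumerate}
\item[(i)] $Y-p=O(\mu)$ in $C^l$ with respect to $(\theta,\omega)$. The function $Y(\varphi_tx,\theta(t))$ solves (\ref{resp}) if and only if
\begin{equation}\label{phase}
\theta'=b(\varphi_tx,\theta),\qquad b=\omega+\mu H+\mu^2R,
\end{equation}
where $R=R(x,\theta;\omega,\mu)$ is bounded in $C^l$ with respect to $(\theta,\omega)$.
\item[(ii)] For each solution with $y(0)\in U$ there is a unique solution $\theta(t)$ of (\ref{phase}) on $\T$ such that $\|y(t)-Y(\varphi_tx,\theta(t))\|\le Ce^{-ct}$ for $t\ge0$. The initial points with a given $\theta(0)$ lie on a hypersurface.
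\item[(iii)] $\displaystyle\sup_\theta\|Y(x,\theta)-Y(\tilde x,\theta)\|\le C|\mu|\int_0^\infty e^{-cs}\|g(\varphi_{-s}x)-g(\varphi_{-s}\tilde x)\|\,ds$.
\end{enumerate}
\end{theorem}

\pf Use coordinates $(\theta,z)$ near $\gamma$, with $\theta=\Theta(y)$ and $\gamma=\{z=0\}$. For $\mu=0$ we have $\theta'=\omega$, and $z=0$ attracts exponentially. The integral manifold theorem \cite[Chapter VII]{Hale}, \cite{Yi} applies to perturbations that are small, smooth in the state, and bounded and continuous in time. It gives a unique invariant graph near $z=0$, of class $C^{l+1}$ in $(\theta,\omega,\mu)$ with bounds uniform in the input. The distance to the graph contracts exponentially, with asymptotic phase along stable leaves of codimension one. This is (ii). The graph is $z=0$ at $\mu=0$, and on it $\theta'=\omega+\mu\nabla\Theta(Y)\cdot g$. This gives (i), with $R=\mu^{-1}(\nabla\Theta(Y)-Z)\cdot g$.

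Let $D(x,\tilde x)$ be the left side of (iii). Choose $T$ so that distances to the graph shrink at least by half in time $T$. Start from a point of the curve $Y(\varphi_{-T}\tilde x,\cdot)$ at time $-T$ and compare the two inputs. Gronwall's inequality gives
\[
D(x,\tilde x)\le\tfrac12D(\varphi_{-T}x,\varphi_{-T}\tilde x)+C|\mu|\int_0^T\|g(\varphi_{-s}x)-g(\varphi_{-s}\tilde x)\|\,ds .
\]
Iteration yields (iii), after decreasing $c$ if necessary. $\square$

\medskip
By (iii) and interpolation, $b$ and its first derivatives are continuous in $x$. Note that $\partial_\theta b=O(\mu)$ and $\partial_\omega b=1+O(\mu^2)$.

Let $\Phi^t_x$ be the solution map of (\ref{phase}), on $\T$ or on $\R$. Let $\mathcal M_\omega$ be the set of probabilities on $X\times\T$ that project to $P$ and are invariant under $(x,\theta)\mapsto(\varphi_tx,\Phi^t_x\theta)$. We write $\nu(\psi)$ for an integral. The conditional measures $\nu_x$ are chosen equivariant on an invariant set of full measure. Put
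\[
\lambda(\nu)=\nu(\partial_\theta b),\qquad \rho(\omega)=\nu(b).
\]
Thus $\lambda(\nu)$ is the conditional Lyapunov exponent. Two solutions with the same input never cross, so the rotation number $\rho$ does not depend on $\nu$. It is nondecreasing in $\omega$, and $\rho=\omega+O(\mu)$.

\section{Entrainment and averaging over frequencies}

In this section we prove the maximal inequality. Only (A1) and the ergodicity of $P$ are used. The starting point is that, when two solutions with frequencies $\omega$ and $\tilde\omega$ cross, their relative speed is essentially $\tilde\omega-\omega$, whatever the input.

Let $\chi(u)=\max(1-|u|,0)$. For $0<\delta<1$, let $\chi_\delta(u)=2\pi\delta^{-1}\chi(u/\delta)$ on $[-\pi,\pi]$, extended periodically. Its Fourier coefficients $\hat\chi_\delta(k)$ are nonnegative and tend to $1$ as $\delta\to0$, and $\hat\chi_\delta(0)=1$. For $\nu\in\mathcal M_\omega$ and $\tilde\nu\in\mathcal M_{\tilde\omega}$ put
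\[
K_\delta(\nu,\tilde\nu)=\E\iint\chi_\delta(\tilde\theta-\theta)\,d\nu_x(\theta)\,d\tilde\nu_x(\tilde\theta).
\]
The next two lemmas evaluate this kernel away from the diagonal $\tilde\omega=\omega$ and near it.

\begin{lemma}\label{far}
Let $s=\tilde\omega-\omega$ and $q=(\rho(\tilde\omega)-\rho(\omega))/s\geq0$. If $|s|\ge\delta$, then
\[
K_\delta(\nu,\tilde\nu)=q\,\big(1+O(\mu^2)+O(\mu\delta/|s|)\big).
\]
Moreover, $\iint_{J\times J}q\le2|J|(|J|+C|\mu|)$ for every interval $J\subset I$.
\end{lemma}

\pf The measure $dP\,d\nu_x\,d\tilde\nu_x$ is invariant for the pair of equations. Put $D=\tilde\theta-\theta$. A primitive of $\chi_\delta-1$ is periodic, so $(\chi_\delta(D)-1)D'$ has mean zero. Hence $\chi_\delta(D)D'$ has mean $\rho(\tilde\omega)-\rho(\omega)$. On the support of $\chi_\delta(D)$ we have $D'=s(1+O(\mu^2))+O(\mu\delta)$, which gives the formula. For fixed $s$, the integral of $q$ over $\omega$ is at most the increment of $\rho$ on $J$. $\square$

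\begin{lemma}\label{near}
Let $\nu\in\mathcal M_\omega$ be a finite convex combination of ergodic measures whose exponents have modulus at most $\ell$. There is a function $\eta(x,\theta)$, possibly infinite, such that
\begin{equation}\label{eta}
\int_\R\nu\big(\chi(v\eta)\big)\,dv=\nu(1/|\eta|)\le(1+C\mu^2)\,\ell
\end{equation}
and the following holds. Fix $v\ne0$. Let $m_\delta$ be measures of bounded mass on $X\times\T\times\T$, invariant for the pair of equations with frequencies $\omega$ and $\omega+\delta v$. Use the variables $(x,\theta,\zeta)$, where $\zeta=(\tilde\theta-\theta)/\delta$ and $|\tilde\theta-\theta|\le\pi$. Suppose that every vague limit of $m_\delta$ on $X\times\T\times\R$ has $(x,\theta)$-marginal at most $\nu$. Then
\[
\limsup_{\delta\to0}\int\chi(\zeta)\,dm_\delta\le\nu\big(\chi(v\eta)\big).
\]
\end{lemma}

\pf Write $a(t)$ and $e(t)$ for the values of $\partial_\theta b$ and $\partial_\omega b$ along an orbit. The equation for $\zeta$ converges locally uniformly to $\zeta'=a\zeta+ve$. So a vague limit $m$ is a finite invariant measure for this equation. Almost every orbit of $m$ is recurrent in both directions. The averages of $a$ along it tend to the exponent $\lambda$ of one of the components of $\nu$.

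Since $e>0$, the variable $\zeta$ can cross zero in only one direction. By recurrence, it never vanishes on almost every orbit. In the identity $(\log|\zeta|)'=a+ve/\zeta$ the last term therefore has constant sign. Averaging between recurrence times shows that the time average of $|v|e/|\zeta|$ equals $|\lambda|$. This average is positive, so $\lambda\neq0$.

Apply variation of constants between time $0$ and remote recurrence times, in the past if $\lambda<0$ and in the future if $\lambda>0$. This gives $\zeta=v\eta$, where
\[
\eta=\int_{-\infty}^0e(t)\exp\Big(\int_t^0a\Big)dt\quad(\lambda<0),\qquad
\eta=-\int_0^{\infty}e(t)\exp\Big(-\int_0^ta\Big)dt\quad(\lambda>0).
\]
Put $\eta=\infty$ on components with zero exponent. Then $\int\chi(\zeta)\,dm\le\nu(\chi(v\eta))$. The same averaging, applied to the stationary solution $\eta$, shows that $e/|\eta|$ has mean $|\lambda|$ on each component. This proves (\ref{eta}). $\square$

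\medskip
Let $\mathcal A$ be the Banach space of functions $\psi=\sum_k\psi_k(x)e^{ik\theta}$ with norm $\sum_k\|\psi_k\|_{L^2(P)}$. This norm bounds $|\nu(\psi)|$. We also use the smaller norm $\|\psi\|=(\sum_k\|\psi_k\|^2)^{1/2}$. Define
\[
\psi^*(\omega)=\max_{\nu\in\mathcal M_\omega}|\nu(\psi)| .
\]
This function is upper semicontinuous, and the maximum is attained at an ergodic measure.

\begin{theorem}\label{max}
For all small $\mu$, all $K>0$ and all $\psi\in\mathcal A$ with $\psi_0=0$,
\[
\big|\{\omega\in I:\ \psi^*(\omega)>K|\mu|\,\|\psi\|\}\big|\le C/K .
\]
\end{theorem}

\pf We may assume that $\psi$ is real and $K\geq1$. Put
\[
B=1+|\mu|^{-1}\big((H-H_0)^*+(\partial_\theta H)^*\big),\qquad \hat\rho(\omega)=\rho(\omega)-\omega-\mu\E H_0 .
\]
By (\ref{phase}), both $|\hat\rho(\omega)|$ and $|\lambda(\nu)|$ are at most $C\mu^2B(\omega)$. We claim that for every measurable $E\subset\{B\le K\}$,
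\begin{equation}\label{claim}
\int_E\psi^*\,d\omega\le C|\mu|\,\|\psi\|\,(K|E|+1)^{1/2}.
\end{equation}

By the measurable selection theorem, choose ergodic $\nu_\omega\in\mathcal M_\omega$ and signs $w(\omega)$ with $w\,\nu_\omega(\psi)=\psi^*$ on $E$. Put $w=0$ elsewhere, and write $\tilde w=w(\tilde\omega)$. Let $n_k(x)=\int w\,\nu_{\omega,x}(e^{-ik\theta})\,d\omega$. Then
\begin{equation}\label{parseval}
\int w\,\nu_\omega(\psi)\,d\omega=\sum_{k\ne0}\E[\psi_k\bar n_k],\qquad
\sum_k\hat\chi_\delta(k)\|n_k\|^2=\iint w\tilde w\,K_\delta(\nu_\omega,\nu_{\tilde\omega})\,d\omega\,d\tilde\omega .
\end{equation}
Since $n_0=\int w$, Fatou's lemma gives
\[
\sum_{k\neq0}\|n_k\|^2\le\liminf_{\delta\to0}\iint w\tilde w\,(K_\delta-1)\,d\omega\,d\tilde\omega .
\]

On the region $|\tilde\omega-\omega|\ge\delta$ we use Lemma \ref{far}. The term $O(\mu\delta/|s|)$ contributes $o(1)$ by dominated convergence, and the term $O(\mu^2)$ contributes $O(\mu^2)$. The main term is
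\[
\iint_{|\tilde\omega-\omega|\ge\delta}w\tilde w\,(q-1)\,d\omega\,d\tilde\omega
=2\int w(\omega)\hat\rho(\omega)\int_{|\tilde\omega-\omega|\ge\delta}\frac{w(\tilde\omega)}{\omega-\tilde\omega}\,d\tilde\omega\,d\omega .
\]
Truncated Hilbert transforms are uniformly bounded on $L^2$, so this is at most $CK\mu^2|E|$.

On the region $|\tilde\omega-\omega|<\delta$ the term $-1$ contributes $O(\delta)$. Substitute $\tilde\omega=\omega+\delta v$ and apply Lemma \ref{near} to $m_\delta=dP\,d\nu_{\omega,x}\,d\nu_{\tilde\omega,x}$. The integrand $\delta K_\delta$ is at most $2\pi$. By Fatou's lemma, the upper limit of the contribution is at most
\[
2\pi(1+C\mu^2)\int_E|\lambda(\nu_\omega)|\,d\omega\le CK\mu^2|E| .
\]
The Cauchy--Schwarz inequality in (\ref{parseval}) now proves (\ref{claim}).

Apply (\ref{claim}) to $H-H_0$ and $\partial_\theta H$, with $E=\{K/2<B\le K\}$ and $K\ge4$. We obtain $K|E|\le C(K|E|+1)^{1/2}$, so $|E|\le C/K$. Summation over dyadic values gives $|\{B>K\}|\le C/K$. Finally, apply (\ref{claim}) to $\psi$ and $E=\{B\le K,\ \psi^*>K|\mu|\|\psi\|\}$. Again $|E|\le C/K$, and the theorem follows. $\square$

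\medskip
Consider a quantity that depends on $\mu$, on $\omega$, and on a measure $\nu$ from a specified class. We call it $o_I(1)$ if the following holds for every $\varepsilon>0$. Its modulus is at most $\varepsilon$ for all $\nu$ in the class and all $\omega$ outside a set whose measure tends to zero with $\mu$.

\begin{corollary}\label{equi}
Let $\psi=\psi^{\omega,\mu}$ be a bounded family in $\mathcal A$, equicontinuous in $\omega$. Then $\nu(\psi)=\E\psi_0+o_I(1)$ for $\nu\in\mathcal M_\omega$.
\end{corollary}

\pf Approximate the family uniformly by one that is constant in $\omega$ on each of finitely many intervals, and apply Theorem \ref{max} on each interval. $\square$

\section{Entrainment of the phase}

We now compute the exponent and describe the attracting motions. The first step is to compare the phases over two asymptotic inputs.

\begin{lemma}\label{hol}
Let $(x,\tilde x)$ be a past pair with constant $L$. For every solution $\theta(t)$ over $x$ there is exactly one solution $\tilde\theta(t)$ over $\tilde x$ with $\tilde\theta(t)-\theta(t)=O(e^{\beta t})$ as $t\to-\infty$. The map $h_{x,\tilde x}:\theta(0)\mapsto\tilde\theta(0)$ is an increasing $C^1$ diffeomorphism, and $h_{\varphi_tx,\varphi_t\tilde x}\to\mathrm{id}$ in $C^1$ as $t\to-\infty$. Moreover, $h_{x,\tilde x}(\theta)=\theta+\mu\Delta+O_L(\mu^2)$, where
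\[
\Delta(x,\tilde x,\theta)=\int_{-\infty}^0\big[H(\varphi_t\tilde x,\theta+\omega t)-H(\varphi_tx,\theta+\omega t)\big]dt .
\]
The same holds for future pairs, with time reversed and with $-\int_0^\infty$ in place of $\int_{-\infty}^0$.
\end{lemma}

\pf By Theorem \ref{manifold}(iii), the values of $R$ at $\varphi_tx$ and $\varphi_t\tilde x$ differ by $O_L(e^{-\beta|t|})$ on the relevant half-line. The same is true of $H$ and $\partial_\theta H$. The difference $D=\tilde\theta-\theta$ must solve
\[
D(t)=\int_{-\infty}^t\big[b(\varphi_s\tilde x,\theta(s)+D(s))-b(\varphi_sx,\theta(s))\big]ds .
\]
In the norm $\sup_{t\le0}e^{-\beta t}|D(t)|$ the right side is a contraction with constant $O(\mu)$. So there is a unique solution, and $D(t)=O_L(\mu e^{\beta t})$. Substituting this bound and $\theta(s)=\theta(0)+\omega s+O(\mu s)$ gives the expansion.

Exchanging $x$ and $\tilde x$ gives the inverse map. Finally,
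\[
\log h'=\int_{-\infty}^0\big[\partial_\theta b(\varphi_s\tilde x,\tilde\theta(s))-\partial_\theta b(\varphi_sx,\theta(s))\big]ds .
\]
The integrand is $O_L(e^{\beta s/2})$, by interpolation between the $C^0$ and $C^2$ bounds. This gives the $C^1$ statements. $\square$

\medskip
A measure $\nu\in\mathcal M_\omega$ is a \emph{$u$-state} if $\nu_{\tilde x}=(h_{x,\tilde x})_*\nu_x$ for all past pairs whose points lie in some fixed set of full measure. With future pairs we obtain the notion of an \emph{$s$-state}.

The following observation will be used twice. If $X_1\subset X$ and $P(X_1)>1/2$, then any two typical orbits visit $X_1$ \emph{simultaneously} at arbitrarily remote times, in both directions. This follows from the ergodic theorem.

\begin{lemma}\label{states}
A $u$-state always exists. If $\nu\in\mathcal M_\omega$ and almost every $\nu_x$ has no atoms, then $\nu$ is both a $u$-state and an $s$-state.
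\end{lemma}

\pf Let $\nu^T_x=T^{-1}\int_0^T(\Phi^t_{\varphi_{-t}x})_*\mathrm{Leb}\,dt$, where $\mathrm{Leb}$ is normalized Lebesgue measure on $\T$. Apply weak compactness in $L^2(P)$ and Mazur's lemma to the Fourier coefficients. Suitable convex combinations with $T\to\infty$ then converge for almost every $x$, and the limit is invariant. For a past pair, the $C^1$ convergence in Lemma \ref{hol} shows that $h_*\nu_x^T-\nu^T_{\tilde x}\to0$ in total variation. So the limit is a $u$-state.

For the second claim, measure the distance between two probabilities on $\T$ by the supremum of their difference over arcs. Homeomorphisms preserve this distance. By Lusin's theorem, $x\mapsto\nu_x$ is weakly continuous on a compact set $X_1$ with $P(X_1)>1/2$. As there are no atoms, it is uniformly continuous on $X_1$ for our distance, and short arcs have uniformly small mass. The distance between $h_*\nu_x$ and $\nu_{\tilde x}$ does not change when the pair is moved by the flow. It tends to zero along simultaneous visits to $X_1$, so it is zero. $\square$

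\begin{lemma}\label{response}
Let $k\ne0$ and $\xi\in L^2(P)$. Assume either (A3) or $\xi\perp L^2(\Pi)$. Then
\[
\nu(\xi e^{ik\theta})=\mu\big(L_k^+(\xi;\omega)+o_I(1)\big)
\]
for $u$-states. The same holds for $s$-states with $L_k^-$ in place of $L_k^+$.
\end{lemma}

\pf We treat $u$-states. By Theorem \ref{max} and (\ref{cauchy}), changing $\xi$ by $\xi_1$ changes $\mu^{-1}\nu(\xi e^{ik\theta})$ and $L_k^+$ by at most $\varepsilon$, outside a set of measure $C_k\|\xi_1\|/\varepsilon$. By Lemma \ref{dense}, it is therefore enough to consider $\xi\in\mathcal D^u$ and eigenfunctions.

Let $\xi\in\mathcal D^u$. Formula (\ref{Q}) with $u(x)=\nu_x(e^{ik\theta})$ and Lemma \ref{hol} give
\[
\nu(\xi e^{ik\theta})=\int\nu_x\big(e^{ikh_{x,\tilde x}(\theta)}-e^{ik\theta}\big)dQ
=ik\mu\int\nu_x\big(e^{ik\theta}\Delta(x,\tilde x,\theta)\big)dQ+O(\mu^2).
\]
Integrate over $\tilde x$ first. The last integral takes the form $\nu(\psi^\omega)$, where $\psi^\omega\in\mathcal A$ is continuous in $\omega$. By Corollary \ref{equi} it equals, up to $o_I(1)$,
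\[
\int_{-\infty}^0e^{-ik\omega t}\int\big[\bar H_k(\varphi_t\tilde x)-\bar H_k(\varphi_tx)\big]dQ\,dt
=\int_0^\infty e^{ik\omega t}\,\E[(\xi\circ\varphi_t)\bar H_k]\,dt .
\]
By (\ref{laplace}), $ik$ times this expression is $L_k^+$.

Now let $\xi\circ\varphi_t=e^{-i\alpha t}\xi$. Invariance of $\nu$ gives $\nu\big(\xi e^{ik\theta}(kb-\alpha)\big)=0$. Hence, by Corollary \ref{equi},
\[
(\alpha-k\omega)\,\nu(\xi e^{ik\theta})=k\mu\big(\E[\xi\bar H_k]+o_I(1)\big).
\]
This is the claim, since $\sigma_{\xi,H_k}$ is the point mass $\E[\xi\bar H_k]$ at $\alpha$. For $s$-states use $\mathcal D^s$. The integral $-\int_0^\infty$ in Lemma \ref{hol} then produces $L_k^-$. $\square$

\begin{theorem}\label{expo}
Assume (A3). Then $\lambda(\nu)=-\mu^2(\Lambda(\omega)+o_I(1))$ for $u$-states, and $\lambda(\nu)=\mu^2(\Lambda(\omega)+o_I(1))$ for $s$-states.
\end{theorem}

\pf We have $\lambda(\nu)=\mu\,\nu(\partial_\theta H)+\mu^2\nu(\partial_\theta R)$. The function $\partial_\theta R$ has mean zero in $\theta$, so $\nu(\partial_\theta R)=o_I(1)$ by Corollary \ref{equi}.

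By Lemma \ref{response}, the harmonics $0<|k|\le k_0$ contribute to $\mu^{-1}\nu(\partial_\theta H)$ the amount
\[
\sum_{0<|k|\le k_0}ik^2\Big(\mathrm{p.v.}\int\frac{d\sigma_{H_k,H_k}(\alpha)}{\alpha-k\omega}\pm i\pi S_k(k\omega)\Big)+o_I(1),
\]
with the upper sign for $u$-states. The measure $\sigma_{H_{-k},H_{-k}}$ is the reflection of $\sigma_{H_k,H_k}$. So the principal values for $k$ and $-k$ cancel, leaving $\mp\pi\sum k^2S_k(k\omega)$. By Theorem \ref{max}, the contribution of the remaining harmonics tends to zero in measure as $k_0\to\infty$, uniformly in $\mu$. $\square$

\medskip
The next lemma turns these signs into a description of all solutions. We use a known fact \cite{LeJan,RW}. If $\nu$ is ergodic and $\lambda(\nu)<0$, then $\nu_x$ is uniform on a finite set of constant cardinality. Each point of this set attracts a neighborhood at the exponential rate $|\lambda(\nu)|$.

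\begin{lemma}\label{structure}
Suppose that, for some $c_0>0$, all $u$-states have $\lambda\le-c_0$ and all $s$-states have $\lambda\ge c_0$. Then there are an integer $N$ and invariant measurable sets $A(x),B(x)\subset\T$ of $N$ points each, with the following properties for almost every $x$.
\begin{enumerate}
\item[(i)] Every orbit starting outside $B(x)$ converges to the orbit of a point of $A(x)$, at the rate given by the exponent of that point.
\item[(ii)] $A(x)$ is the set of points where the backward time average of $\partial_\theta b$ is negative. $B(x)$ is the set of points where the forward average is positive.
\item[(iii)] The uniform measures $\nu^u$ on $A$ and $\nu^s$ on $B$ are finite convex combinations of ergodic $u$-states and of ergodic $s$-states, respectively.
\end{enumerate}
\end{lemma}

\pf By Lemma \ref{states}, some ergodic $\nu$ has $\lambda(\nu)<0$. Lift the phases to $\R$, and let $W(x)$ be the union of the forward basins of the atoms of $\nu_x$. Choose a compact $X_1$ with $P(X_1)>1/2$ on which the atoms depend continuously on $x$ and attract neighborhoods of a fixed size.

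Returns to $X_1$ show that the basins are disjoint open intervals. Simultaneous returns show that $h_{x,\tilde x}W(x)=W(\tilde x)$ for future pairs of typical points. Hence the map sending each atom to the right endpoint of its basin carries $\nu$ to an ergodic $s$-state. That measure has positive exponent. In reversed time, the right endpoints of its backward basins carry an ergodic $u$-state.

Continuing in this way, we obtain measurable functions
\[
\theta=a_0<r_0<a_1<r_1<\cdots
\]
on $(X\times\T,\nu)$ that commute with the flow. The law of $r_j$ is an $s$-state, and for $j\ge1$ the law of $a_j$ is a $u$-state. The interval $(a_j,r_j)$ is attracted to $a_j$ in forward time, and $(r_j,a_{j+1})$ is attracted to $r_j$ in backward time.

For $j\ge1$ the exponents of $a_j$ and $r_j$ differ by at least $2c_0$. Hence $\nu(r_j-a_j)\ge2c_0/\sup|\partial_\theta^2b|$. By ergodicity there is a least $N$ with $a_N\ge a_0+2\pi$ almost everywhere. Poincar\'e recurrence shows that two different functions commuting with the flow cannot be asymptotic. So $a_0+2\pi$ lies in neither $(a_{N-1},r_{N-1})$ nor $(r_{N-1},a_N)$. It differs from $r_{N-1}$ by the sign of the exponent. Thus $a_N=a_0+2\pi$.

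For the same reason, the left endpoint of the forward basin of $a_{j+1}$ is $r_j$, and the left endpoint of the backward basin of $r_j$ is $a_j$. This proves (i) and (ii) for the sets $A=\{a_j\}$ and $B=\{r_j\}$ modulo $2\pi$. By (ii), these sets depend on $x$ only, and not on the atom $a_0$. Averaging the laws of the $a_j$, and those of the $r_j$, gives (iii). $\square$

\begin{theorem}\label{sync}
Assume (A2) and (A3). There are numbers $\varepsilon_\mu\to0$ and sets $G_\mu\subset I$ with $|I\setminus G_\mu|\to0$ such that the following holds for $\omega\in G_\mu$. For almost every $x$ there are $N=N(\omega,\mu)$ solutions $y_1,\dots,y_N$ of (\ref{resp}) with these properties.
\begin{enumerate}
\item[(a)] The set $\{y_1(t),\dots,y_N(t)\}$ is a fixed measurable function of $\varphi_tx$, and it is determined by the input up to time $t$.
\item[(b)] Each $y_j$ has a conditional exponent $\lambda_j<0$ with $|\lambda_j+\mu^2\Lambda(\omega)|\le\varepsilon_\mu\mu^2$. Every solution starting in $U$, outside $N$ hypersurfaces, satisfies for some $j$
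\[
\limsup_{t\to\infty}t^{-1}\log\|y(t)-y_j(t)\|\le\lambda_j .
\]
\end{enumerate}
Moreover, for every measurable $E\subset I$ and every integer $M\ge2$,
\begin{equation}\label{count}
\limsup_{\mu\to0}\big|\{\omega\in E\cap G_\mu:\ N\ge M\}\big|\le\frac1{M-1}\int_E\Big(\frac{\Lambda}{\Gamma}-1\Big)d\omega .
\end{equation}
In particular, if $Z$ has no harmonics with $|k|\geq2$, then $N=1$ outside a set whose measure tends to zero.
\end{theorem}

\pf By Theorem \ref{expo} and Lemma \ref{nondeg}, we can let $\varepsilon_\mu$ tend to zero so slowly that the following holds on sets $G_\mu$ with $|I\setminus G_\mu|\to0$. The errors in Theorem \ref{expo} are at most $\varepsilon_\mu$, and $\Lambda>2\varepsilon_\mu$. Apply Lemma \ref{structure} and put $y_j(t)=Y(\varphi_tx,\Phi^t_xa_j)$ for $a_j\in A(x)$. Then (a) and (b) follow from that lemma and Theorem \ref{manifold}.

It remains to prove (\ref{count}). Let $w=\min(N,M)$ on $G_\mu$ and $w=0$ elsewhere. Let $\bar w$ be a weak-$*$ limit of $w$ along a sequence $\mu\to0$. On $G_\mu$ the function $w-1$ is nonnegative, and it equals $M-1$ where $N\ge M$. So it suffices to show that $\bar w\le\Lambda/\Gamma$.

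We may set $w=0$ on additional sets whose measures tend to zero, without changing $\bar w$. By Egorov's theorem we may therefore assume two things for each fixed $\mu$, uniformly on $\{w>0\}$. First, $N$ is bounded. Second, the probability that two points of $A(x)$, or two points of $B(x)$, are closer than $\varepsilon$ tends to zero with $\varepsilon$.

Fix an interval $J\subset I$ and an integer $k_0$. Let $\Gamma_0$ be the part of the sum $\Gamma$ with $|k|\le k_0$. For $0<|k|\le k_0$, take the spectral projection of $H_k$ onto $kJ$, with a null set carrying the singular spectrum removed. Multiply it by $-i\,\mathrm{sgn}\,k$ and call the result $\psi_k$. For $\psi=\sum\psi_ke^{ik\theta}$, Lemma \ref{response} and (\ref{cauchy}) give
\begin{equation}\label{test}
\|\psi\|^2=\frac1\pi\int_J\Gamma_0,\qquad \nu^u(\psi)-\nu^s(\psi)=\mu\big(2\Gamma_0(\omega)+o_I(1)\big)\quad\text{on }J .
\end{equation}
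After a further removal of small sets, the error tends to zero uniformly on $J\cap\{w>0\}$.

Now use (\ref{parseval}) for the measure $\int_Jw\,(\nu^u_\omega-\nu^s_\omega)\,d\omega$. Four kernels $K_\delta$ appear, two with each sign. On $|\tilde\omega-\omega|\ge\delta$ their main terms $q$ cancel. By Lemma \ref{far}, what remains is at most $CM^2\mu^2|J|(|J|+|\mu|)+o(1)$ as $\delta\to0$.

On $|\tilde\omega-\omega|<\delta$ we discard the two negative terms. Write $\tilde N=N(\tilde\omega)$. The inequality $2w\tilde w\le w^2\tilde N/N+\tilde w^2N/\tilde N$ and symmetry bound the term with $\nu^u$ by
\[
\iint\frac{w^2}{N}\,\tilde N\,K_\delta(\nu^u_\omega,\nu^u_{\tilde\omega})\,d\omega\,d\tilde\omega,
\]
taken over those pairs in this region at which $w\tilde w>0$. Apply Lemma \ref{near} to $m_\delta=\tilde N\,dP\,d\nu^u_{\omega,x}\,d\nu^u_{\tilde\omega,x}$, which gives unit weight to each point $\tilde\theta$. Outside a set of $x$ whose probability tends to zero, at most one such point lies within $O(\delta)$ of $\theta$. So the condition on the marginal holds. The term with $\nu^s$ is treated in the same way. Since $w^2/N\le w$, we obtain
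\[
\sum_k\|n_k\|^2\le4\pi\mu^2(1+C\mu^2)\int_Jw\,(\Lambda+\varepsilon_\mu)\,d\omega+CM^2\mu^2|J|(|J|+|\mu|).
\]
Combine this with (\ref{test}) by the Cauchy--Schwarz inequality, and let $\mu\to0$:
\[
\Big(\int_J\bar w\,\Gamma_0\Big)^2\le\int_J\Gamma_0\cdot\Big(\int_J\bar w\,\Lambda+CM^2|J|^2\Big).
\]
Shrinking $J$ to a Lebesgue point gives $\bar w\,\Gamma_0\le\Lambda$ almost everywhere. Letting $k_0\to\infty$ completes the proof. $\square$

\section{Entrainment of sensitivity}

The previous section compared responses to the same input. We now compare responses to different inputs, and (A3) is no longer needed. Say that $x$ and $\tilde x$ have \emph{bounded phase difference} if
\[
\sup_{t\ge0}|\Phi^t_x0-\Phi^t_{\tilde x}0|<\infty
\]
on the real line. The choice of initial phases does not affect this property. Let $\mathcal E$ be the countable set of rational multiples of eigenfrequencies of the drive. The first lemma adapts a construction known for quasi-periodic forcing \cite{JS}.

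\begin{lemma}\label{lock}
Assume (A2). For $\omega$ outside a set whose measure tends to zero with $\mu$, the following holds for every $x\in X$.
\begin{enumerate}
\item[(i)] If $x$ has bounded phase difference with a set of positive measure, then $\rho(\omega)\in\mathcal E$.
\item[(ii)] If $x$ has bounded phase difference with every point of a nonempty open subset of $X$, then $\Phi^t_{\tilde x}0-\rho(\omega)t$ is bounded on $t\geq0$ for every $\tilde x\in X$.
\end{enumerate}
\end{lemma}

\pf Take $\xi$ and $k$ from Lemma \ref{nondeg}. By (\ref{cauchy}), $L_k^+\neq L_k^-$ almost everywhere. Lemma \ref{response} then shows that, outside a set of frequencies whose measure tends to zero, no measure is both a $u$-state and an $s$-state. Fix $\omega$ outside this set. By Lemma \ref{states}, every measure in $\mathcal M_\omega$ has atoms in its fibres.

(i) Put $\vartheta(t)=\Phi^t_x0$. This function is Lipschitz, so the set of $\tilde x$ having bounded phase difference with $x$ is invariant. It therefore has full measure, and $\vartheta(t)/t\to\rho$. On this set define
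\[
\Psi(\tilde x,\theta)=\limsup_{T\to\infty}\frac1T\int_0^T\big(\Phi^t_{\tilde x}\theta-\vartheta(t)\big)dt .
\]
The function $\Psi$ is nondecreasing in $\theta$, and
\begin{equation}\label{semi}
\Psi(\tilde x,\theta+2\pi)=\Psi(\tilde x,\theta)+2\pi,\qquad \Psi(\varphi_s\tilde x,\Phi^s_{\tilde x}\theta)=\Psi(\tilde x,\theta)+\rho s .
\end{equation}
So the Stieltjes measures $d\Psi(\tilde x,\cdot)/2\pi$ define an element of $\mathcal M_\omega$. Its atoms of largest mass form an invariant set $\{\theta_1,\dots,\theta_M\}$, where $M$ is constant by ergodicity. By (\ref{semi}), the function $\exp\big(i\sum_j\Psi(\tilde x,\theta_j+0)\big)$ is an eigenfunction of frequency $M\rho$. Hence $\rho\in\mathcal E$.

(ii) By Baire's theorem, the phase difference is uniformly bounded on a smaller nonempty open set $W$. We have $P(W)>0$, and $\Psi(\tilde x,\theta)-\theta$ is bounded for $\tilde x\in W$. If $W\cap\varphi_{-s}W\ne\emptyset$ and $s\geq0$, then (\ref{semi}) bounds $\vartheta(s)-\rho s$ independently of $s$. Such times have bounded gaps, by Khintchine's recurrence theorem. So $\vartheta(s)-\rho s$ is bounded on $s\geq0$.

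Choose a point of $W$ with a dense forward orbit. Along this orbit the phase gains $\rho t+O(1)$ over every time interval of length $t$, uniformly. By continuity the same is true over every point of $X$. $\square$

\begin{lemma}\label{kam}
Let $x_*\in X$ be a periodic point or an equilibrium, and let $\rho_*(\omega)=\lim_{t\to\infty}t^{-1}\Phi^t_{x_*}0$. Then $|\{\omega\in I:\rho_*(\omega)\in\mathcal E\}|\to0$ as $\mu\to0$.
\end{lemma}

\pf We use the local linearization theorem \cite{Mos,Her}, which provides an integer $l$ with the following property. Let $\varepsilon>0$, and let a circle diffeomorphism be sufficiently $C^l$-close to a rotation. Suppose that its rotation number $2\pi\alpha$ satisfies $|\alpha-j/m|\ge\varepsilon m^{-3}$ for all fractions $j/m$. Then it is conjugate to a rotation by a diffeomorphism whose derivative lies in $[1-\varepsilon,1+\varepsilon]$.

Let $T>0$ be a period of $x_*$. The map $\Phi^T_{x_*}$ is $O(\mu)$-close to a rotation in $C^l$, and its derivative in $\omega$ is $T+O(\mu)$. Let $I_\varepsilon$ be the set of $\omega$ for which $T\rho_*(\omega)/2\pi$ satisfies the Diophantine condition above. For $\omega\in I_\varepsilon$ and small $\mu$, conjugate the map at any $\tilde\omega$ by the linearizing diffeomorphism at $\omega$. This gives
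\[
\rho_*(\tilde\omega)-\rho_*(\omega)=(1+O(\varepsilon))(\tilde\omega-\omega).
\]
Thus $\rho_*$ is injective on $I_\varepsilon$, with Lipschitz constant $1+O(\varepsilon)$. Since $\rho_*$ is continuous and equals $\omega+O(\mu)$, the image of $I_\varepsilon$ has measure at least $|I|-O(\varepsilon)$. Hence $|I_\varepsilon|\ge|I|-O(\varepsilon)$. Only countably many points of $I_\varepsilon$ are mapped into $\mathcal E$. $\square$

\begin{theorem}\label{sens}
Assume (A2) and (A4), and let $d$ be the diameter of $\gamma$. For $\omega$ outside a set whose measure tends to zero with $\mu$, the following holds. For every $x\in X$ there are points $\tilde x\in X$, arbitrarily close to $x$, such that any solutions $y$ and $\tilde y$ starting in $U$, with inputs $x$ and $\tilde x$, satisfy
\begin{equation}\label{sep}
\limsup_{t\to\infty}\|y(t)-\tilde y(t)\|\ge d-C|\mu| .
\end{equation}
If $P$ is weakly mixing, almost every $\tilde x$ has this property. For any two inputs and any $\omega\in I$, the upper limit is at most $d+C|\mu|$.
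\end{theorem}

\pf The upper bound follows from Theorem \ref{manifold}.

If $P$ is weakly mixing, then $\mathcal E=\{0\}$, while $\rho>0$. By Lemma \ref{lock}(i), the phase difference is unbounded for almost every $\tilde x$, and such points are dense in $X$. Otherwise $X$ contains a periodic point or equilibrium $x_*$. If the phase difference were bounded for all $\tilde x$ near $x$, Lemma \ref{lock} would give $\rho_*(\omega)=\rho(\omega)\in\mathcal E$. We exclude these frequencies by Lemma \ref{kam}.

So we may take $\tilde x$ arbitrarily close to $x$ with unbounded phase difference. Let $\theta(t)$ and $\tilde\theta(t)$ be the phases of $y$ and $\tilde y$ given by Theorem \ref{manifold}(ii). Choose $\theta_1,\theta_2$ with $\|p(\theta_1)-p(\theta_2)\|=d$. The continuous unbounded function $\theta-\tilde\theta$ equals $\theta_1-\theta_2$ modulo $2\pi$ at arbitrarily large times. Within a bounded time after each of these, $\theta$ passes through $\theta_1$. Meanwhile $\theta-\tilde\theta$ changes by only $O(\mu)$. At that moment $\|y-\tilde y\|\ge d-C|\mu|-Ce^{-ct}$, which proves (\ref{sep}). $\square$

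\medskip
The two responses may start at the same point. Their speeds are bounded, so for $\varepsilon>2C|\mu|$ a separation larger than $d-\varepsilon$ persists on infinitely many time intervals of length proportional to $\varepsilon$. Neither the separation nor this length shrinks with $\mu$.

\section{Discussion}

We first verify the conditions for familiar generators, and then indicate the limits of the results.

\subsection{Entrainment by the Lorenz flow and by forced oscillators}

The physical measure of the classical Lorenz attractor is Bernoulli \cite{Tuc,LMP}, so (A3) and (A4) hold. By Lemma \ref{planar}, all our theorems apply to every planar cycle satisfying (A1) and every Lipschitz $g$ that is not constant on the attractor.

Now let the generator be a periodically forced system, such as a Duffing oscillator, whose period map has a horseshoe. The measure of maximal entropy on the suspended horseshoe is the product of a Bernoulli flow and a rotation, and its support contains periodic orbits. So (A3) and (A4) hold again. The same product structure is known for many nonuniformly hyperbolic three-dimensional flows \cite{LLS}.

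The model oscillator of \cite{AF12} is $f(u)=(\alpha_0+i)u-|u|^2u$, with $u\in\mathbb C$ and $\alpha_0>0$. Here $\Theta=\arg u$ and $H=\alpha_0^{-1/2}\,\mathrm{Im}(ge^{-i\theta})$, so only the first harmonic occurs. Let $S$ be the density of the absolutely continuous part of the measure $\sigma$ defined by $\E[(g\circ\varphi_t)\bar g]=\int e^{i\alpha t}d\sigma(\alpha)$. Then
\[
\Lambda(\omega)=\Gamma(\omega)=\frac{\pi S(\omega)}{2\alpha_0},\qquad d=2\sqrt{\alpha_0},
\]
and $N=1$ for most frequencies. This proves the statements made about system (\ref{ex}).

\subsection{Limits of the results}

In Theorem \ref{sync}, almost every input cannot be replaced by every input. Over a periodic orbit in $X$, the proof of Lemma \ref{kam} shows that the phase dynamics is conjugate to a rotation for most $\omega$. Distinct phases then never converge. Thus generalized synchronization holds in the measurable sense and fails in the uniform one, which is compatible with the discussion in \cite{AF14}.

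The separation in Theorem \ref{sens} takes a time at least of order $1/|\mu|$ to develop, because the phase difference changes at the rate $O(\mu)$. The estimate of \cite{AF12} concerns the earlier stage, when the inputs first separate.

We do not identify the exceptional frequencies, and we obtain no rate for the decay of their measure. For independent inputs, the expansion in \cite{Mal} has an explicit error term, which ours lacks. When $Z$ has higher harmonics, (\ref{count}) limits the number of attracting motions but does not show that it is one.

\section{Conclusion}

For most natural frequencies, weak chaotic forcing has two effects on a limit cycle. Responses to different inputs separate as far as the cycle allows. Responses to the same typical input converge to finitely many motions, at a rate determined by the power spectrum. Neither effect requires hyperbolicity of the drive or a rate of mixing.

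The crossing argument behind Theorem \ref{max} uses the order of the circle, so entrainment by tori will require another idea. It also remains open whether $N=1$ for most frequencies whenever the first harmonic of $H$ is not $\Pi$-measurable.

\end{document}
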